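# One reduction for 1-planarity and the local crossing number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gima, Kobayashi and Okada proved that 1-planarity is NP-complete on near-planar graphs of feedback vertex set number at most 3 and pathwidth at most 4. They also proved that the local crossing number is NP-hard to approximate within any constant on graphs of feedback vertex set number at most 2. We obtain both results from one elementary reduction from bin packing. The proof uses the pigeonhole principle and the Jordan curve theorem, and needs no earlier inapproximability result. It also improves the constant factor to $N^{1/3-\varepsilon}$ for $N$-vertex graphs.

## 1. Known and new results

A graph is *$k$-planar* if it has a drawing in which every edge is crossed at most $k$ times. The least such $k$ is its *local crossing number*, lcr. A graph is *near-planar* if deleting some edge makes it planar. We write fvs for the feedback vertex set number.

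Testing 1-planarity is NP-complete [6, 8], even on near-planar graphs [2]. Urschel and Wellens [9] showed that lcr is NP-hard to approximate within $2-\varepsilon$. The strongest results I know in these directions are the two main results of Gima, Kobayashi and Okada [5]:

* **(A)** Testing 1-planarity is NP-complete on near-planar graphs with fvs at most 3 and pathwidth at most 4.
* **(B)** Approximating lcr within any constant is NP-hard on graphs with fvs at most 2.

They prove (A) from bin packing. Their proof of (B) is separate and has three stages:

1. the theorem of Dubey, Feige and Unger [3] that the bandwidth of trees is NP-hard to approximate within any constant;
2. a reduction from bandwidth to two-layer drawings, due to Kobayashi, Okada and Wolff [7];
3. a reduction from two-layer drawings to unrestricted drawings.

Both proofs also use a redrawing lemma that makes bundles of paths crossing-free.

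We replace all of this by one reduction. Its source is **Unary Bin Packing**: given positive integers $a_1,\dots,a_n,m,B$ in unary, with
$$M:=a_1+\dots+a_n=mB,$$
decide whether the $a_i$ can be split into $m$ groups, each of sum $B$. This problem is NP-complete by the strong NP-completeness of 3-Partition [4]. That is the only hardness result we need.

**Theorem 1.** Given an instance of Unary Bin Packing and an integer $k\ge1$, one can construct, in time polynomial in $M$ and $k$, a simple graph $H$ with $O(k^3M^6)$ vertices such that:

1. $H$ is near-planar, has fvs at most 2, and has pathwidth at most 4;
2. if a packing exists, then $H$ is 1-planar;
3. if $H$ is $k$-planar, then a packing exists.

**Corollary 2.** On near-planar graphs with fvs at most 2 and pathwidth at most 4, testing 1-planarity is NP-complete. On the same class, for every fixed $0<\varepsilon<1/3$, it is NP-hard to distinguish $\mathrm{lcr}\le1$ from $\mathrm{lcr}>N^{1/3-\varepsilon}$, where $N$ is the number of vertices.

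*Proof.* For membership in NP, guess the crossing pairs and test the planarization. For hardness, take $k=(2M)^c$ in Theorem 1. If the constant $c$ is large enough, then $N\le k^{3+\varepsilon}$, so $N^{1/3-\varepsilon}\le k$. ∎

Corollary 2 implies and strengthens both (A) and (B). The bound on fvs is optimal, because graphs with fvs at most 1 are planar.

**Credit for ideas.** Packing items between two poles follows Grigoriev and Bodlaender [6] and the proof of (A) in [5]. The runs and gates below were inspired by the barriers and keyholes that Bădoiu, Chuzhoy, Indyk and Sidiropoulos [1] used for embeddings of trees into the line.

## 2. The construction

Put $W=36kM^2$. We first build a vertex-weighted tree $T$ from the following parts.

| Part | Definition |
|---|---|
| heavy vertex | one vertex of weight $W$ |
| run | a path of $W^2$ *light* vertices, each of weight 1 |
| gate | a path of $W$ vertices of weight 0 |
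| leash | a path of $W^2$ vertices of weight 0 |
| walls $\ell,r$ | two vertices of weight $W^3$ |

Concatenate fresh copies of these parts into paths, joining consecutive parts by an edge.

* **Item $i$** is: heavy, run, heavy, …, run, heavy, with $a_i$ runs.
* A **bin** is: gate, run, gate, …, run, gate, with $B$ runs.
* The **frame** is: $\ell$, bin, $z_1$, bin, …, $z_{m-1}$, bin, $r$, where the $z_j$ are heavy.
* The **chain** is: leash, item 1, leash, item 2, …, leash, item $n$.

The tree $T$ consists of the frame, the chain, and one edge $e$ from the first vertex of the chain to the neighbour $\ell'$ of $\ell$.

Form a multigraph $G$ by adding two *poles* $s,t$. For each vertex $v$ of weight $w$, add $w$ edge-disjoint copies of the path $svt$. These are the **meridians** of $v$.

To obtain $H$, replace each edge of a wall meridian by a path of length 2. Replace every other edge of $G$ by a path of length $3M$.

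The idea is that the meridians of an item's heavy vertex can pass through the frame only near a gate, while a run has too many meridians to fit through a gate. Each item run therefore uses up one frame run.

**Counts.** The frame has $M$ runs, and so does the chain. There are fewer than $3M$ heavy vertices, at most $2M$ gates, and at most $M$ leashes. Call the edges of $T$ and the meridians **pieces**. The number of pieces other than wall meridians is at most
$$\underbrace{3MW^2+2MW+3M}_{\text{edges of }T}+\underbrace{2MW^2+3MW}_{\text{meridians}}<6MW^2-1. \tag{1}$$
Hence $H$ has $O(W^3+M^2W^2)=O(k^3M^6)$ vertices, and it can be built in polynomial time.

### Proof of part 1

The graph $F=H-\{s,t\}$ is a subdivision of $T$ with pendant paths attached. It is a tree, so fvs is at most 2.

The forest $T-e$ consists of two paths. Draw them one after the other on a line, with $s$ above and $t$ below. This shows that $G-e$ is planar, so $H$ is near-planar.

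Let $S$ be the path in $F$ from $r$ to the last vertex of the chain. One component of $F-S$ is a path ending at $\ell$, with leaves attached to $\ell$. All other components are paths. Thus each component has pathwidth at most 1, and it has exactly one neighbour on $S$.

Walk along $S$. At each vertex $v$, list the bags of the components attached to $v$, adding $v$ to each bag. Then list the bag consisting of $v$ and its successor, if any. This is a path decomposition of $F$ of width at most 2. Adding $s,t$ to every bag gives width at most 4. ∎

## 3. A packing gives a 1-planar drawing

It suffices to draw $G$ with the wall meridians uncrossed and at most $3M$ crossings on every other edge. The subdivision vertices can then be placed between consecutive crossings.

Draw in a tall rectangle whose top and bottom sides will be contracted to $s$ and $t$. Give the vertices of $T$ distinct horizontal coordinates. The meridians of each vertex $v$ run side by side, very close to the vertical line through $v$.

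Draw the frame from left to right on a horizontal line, with $\ell'$ very close to $\ell$. Using the packing, assign to item $i$ a block of $a_i$ consecutive runs in its bin, so that every frame run is assigned once.

Draw the items disjointly on a lower horizontal line. Put each item run below its frame run, so that their vertices alternate from left to right. Put the item's heavy vertices below the gates before, between and after these runs.

Draw each leash, including its two attaching edges, as a V with slopes $\pm1$ below the lower line. The first leash reaches that line by descending vertically from $\ell'$.

The wall meridians are uncrossed, and the other crossings are bounded as follows.

* A meridian is crossed at most once by the frame or an item, and at most once by each leash. This gives at most $n+1\le3M$ crossings.
* An edge of an item or of a frame run is crossed at most once.
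* A gate, including its attaching edges, passes over at most two heavy vertices and one light vertex. It has at most $2W+1$ crossings.
* A leash crosses each non-wall meridian and each other leash at most once. It has at most $2MW^2+3MW+n\le3MW^2$ crossings.

Vertices of weight 0 have no meridians, so we can slide them along their curves, keeping $\ell'$ fixed. Spreading the crossings evenly leaves at most 3 on each edge of a gate and at most $3M$ on each edge of a leash. This proves part 2. ∎

## 4. A $k$-planar drawing gives a packing

Fix a $k$-planar drawing of $H$ on the sphere. Every piece is drawn as a curve with at most $6Mk$ crossings.

We may assume that each piece is a simple arc. Indeed, at a self-crossing we can reverse the loop and pull the two strands apart. This preserves all other crossings, and a meridian still passes through its vertex.

Since $6M\cdot6Mk=W$, the pigeonhole principle gives the following rule.

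> **Selection.** Given fewer than $6MW^j$ pieces, any $W^{j+1}$ other pieces include one that crosses none of the given pieces.

### Step 1. Left and right

By (1) and Selection with $j=2$, some meridian of $\ell$ crosses no piece other than wall meridians. Likewise, some meridian of $r$ has this property and also does not cross the first. Keep these two and delete the other wall meridians.

The two chosen meridians form an uncrossed simple closed curve. The tree $T-\{\ell,r\}$ is connected, and every other remaining piece contains one of its vertices. So the whole drawing lies in one closed disc bounded by this curve. Picture $s$ at the top, $t$ at the bottom, $\ell$ on the left and $r$ on the right.

Every non-wall meridian cuts the disc into a left and a right side. For noncrossing meridians $P,Q$ of distinct non-wall vertices, write $P<Q$ if $P$ lies left of $Q$, or equivalently if $Q$ lies right of $P$. This relation is transitive.

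### Step 2. Representatives

For a light vertex $v$, let $P_v$ be its only meridian. For the heavy vertices $v$, choose pairwise noncrossing meridians $P_v$ one at a time, using Selection with $j=0$.

Next, from each of the $M$ item runs in turn, choose a vertex, called its **marker**, whose meridian crosses none of the following:

* the meridians $P_v$ where $v$ is heavy, an earlier marker, or an end of a frame run;
* the frame edges that are not inside a run.

These are fewer than $6M+2M(W+1)<6MW$ pieces. A run has $W^2$ meridians, so Selection with $j=1$ allows the choice.

The heavy vertices and the markers are now linearly ordered, by setting $u<v$ when $P_u<P_v$.

**Lemma 3.** Let $z$ be heavy, and let $R$ be a path in $T-z$ whose vertices are all light or heavy. Then $z$ lies on the same side of every $P_v$ with $v\in R$.

*Proof.* It suffices to treat one edge $uv$ of $R$. By Selection with $j=0$, some meridian $Z$ of $z$ crosses none of $P_u$, $uv$ and $P_v$. The union of these three pieces, with the poles removed, is connected and disjoint from $Z$. So $P_u$ and $P_v$ lie on the same side of $Z$. Hence $z\in Z$ lies on the same side of both. ∎

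### Step 3. Any two markers have a heavy vertex between them

Let $v$ be a marker, and let $x<y$ be the two heavy vertices adjacent to its run. Lemma 3, applied to $x$ and the path from $v$ to $y$, gives $x<v$. Symmetrically, $v<y$. Applied to the path from $x$ to $y$, the lemma shows that no other heavy vertex lies between $x$ and $y$.

Thus $x$ and $y$ are the nearest heavy vertices on the two sides of $v$. Different item runs have different pairs $\{x,y\}$. So any two markers are separated by a heavy vertex.

### Step 4. Counting along the frame

For a frame vertex $u$, let $f(u)$ be the number of markers $v$ such that $u$ lies right of $P_v$. Then $f(\ell)=0$ and $f(r)=M$. By the choice of markers, $f$ does not change along a frame edge outside the runs.

If a frame run has first vertex $p$ and last vertex $q$, then $f(q)\le f(p)+1$. Otherwise there are markers $v<v'$ such that $p$ lies left of both their meridians and $q$ lies right of both. Step 3 gives a heavy vertex $z$ between $v$ and $v'$. Marker meridians cross neither $P_p$ nor $P_q$, so
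$$P_p<P_v<P_z<P_{v'}<P_q.$$
This contradicts Lemma 3 for $z$ and this run.

The frame has exactly $M$ runs, so each must increase $f$ by exactly 1. Therefore $f(z_j)=jB$ for every $j$. In other words, $z_1,\dots,z_{m-1}$ cut the ordered set of markers into $m$ intervals of exactly $B$ markers each.

Finally, apply Lemma 3 to each $z_j$ and the path forming item $i$. It shows that all $a_i$ markers of this item lie in one interval. Assigning each item to its interval gives a packing. This proves part 3 and completes the proof of Theorem 1. ∎

## 5. A side remark on the bandwidth route

Nothing above depends on this section. A reader who wants only (B), and is willing to quote [3] as the original proof does, can replace its other two stages by the following observation. It is a two-pole analogue of an argument for circular drawings in [7].

**Proposition 4.** Let $T$ be any tree, of bandwidth $b\ge1$. Let $T^+$ be obtained by adding two vertices $s,t$, each adjacent to every vertex of $T$. Then $(b-2)/6\le\mathrm{lcr}(T^+)\le4b$.

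*Proof.* Put the vertices of $T$ on a line in an optimal order. Draw the paths $svt$ vertically and the tree edges as semicircles. A tree edge crosses fewer than $b$ vertical paths. The tree edges crossing any given edge form a forest within $3b$ consecutive vertices, so there are fewer than $3b$ of them. This gives the upper bound.

Given a $k$-planar drawing, order $V(T)$ cyclically by the edges at $s$. For a tree edge $uv$, two-colour the complement of the closed curve $suvs$ so that the colour changes across the curve. One of the two angles at $s$ has the colour opposite to that of $t$. For each edge $sx$ leaving in this angle, the path $sxt$ crosses the curve. There are at most $3k$ such crossings, so $u$ and $v$ have cyclic distance at most $3k+1$. Listing the cyclic order as first, last, second, second last, and so on at most doubles distances. Hence $b\le6k+2$. ∎
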